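\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Yloc}{\mathcal{Y}_{\rm loc}}
\newcommand{\xs}{x^\star}
\newcommand{\xt}{x_{\rm true}}
\newcommand{\ye}{y_{\rm exact}}
\newcommand{\rP}{\rho_{\rm P}}
\newcommand{\rK}{\rho_{\rm K}}
\newcommand{\rpost}{\rho_{\rm post}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\intr}{\operatorname{int}}

\begin{document}
\title{Sharp rates of convergence of the posterior distribution in generalised linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

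\section{Introduction}

\subsection{Bayesian regularisation of ill-posed problems}

When a matrix $A\in\R^{n\times p}$ has a nontrivial null space, even exact knowledge of $Ax$ does not determine $x$. The usual remedy is to select, among the vectors consistent with the data, the one with the smallest value of a penalty $g$:
\begin{equation}\label{eq:xstar}
\xs=\arg\min\{g(x):\ Ax=A\xt\}.
\end{equation}
In a Bayesian analysis the penalty enters through a prior density proportional to $\exp\{-g(x)/\gamma^2\}$. As the noise level $\tau$ decreases, the scale $\gamma$ has to balance two effects. A small $\gamma$ concentrates the posterior distribution along the null space of $A$, but it also pulls the posterior away from the data.

We ask how fast the posterior distribution can converge to the point mass at $\xs$, and what must be assumed about $g$. The second question matters because total variation, sparsity and nuclear norm penalties are not differentiable, and constraints often place $\xs$ on the boundary of the parameter set.

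\subsection{Convergence of the posterior distribution}

Hofinger and Pikkarainen (2007) measured this convergence in the Ky Fan metric, for Gaussian noise and a Gaussian prior. Bochkina (2013, Theorem~3) gave an upper bound for generalised linear inverse problems, where neither needs to be Gaussian. Its leading part has the form
\begin{equation}\label{eq:old}
c_1\rho_Y+c_2\nu+\left[-4\tau\,{\rm tr}(H_\nu^{-1})\log\{4\tau\,{\rm tr}(H_\nu^{-1})\}\right]^{1/2}.
\end{equation}
Here $\nu=\tau/\gamma^2$, $\rho_Y$ is the Ky Fan distance from the data to their limit, and $H_\nu/\tau$ is the posterior precision matrix at $\xs$. In an ill-posed problem, minimising \eqref{eq:old} gives the rate $(\tau L)^{1/3}$, where throughout
$$L=\log(1/\tau).$$
That theorem requires $\xs$ to be an interior point, the Hessian to be Lipschitz and nondegenerate, and the posterior mass outside a shrinking ball to be negligible. It has no matching lower bound. Bochkina and Green (2011) allow polyhedral constraints, again under smoothness and rank conditions. As far as we know, these are the most general results on the posterior distribution in this metric. Later work treats identifiable models with the parameter on the boundary (Bochkina and Green, 2014) and Gaussian models with heterogeneous variance (Bochkina and Rodrigues, 2019).

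For the posterior mode, convex regularisation theory gives rates in a Bregman distance (Burger and Osher, 2004). Rates in norm are obtained by assuming more about the solution, for example a descent cone condition (Chandrasekaran {\it et al.}, 2012) or metric subregularity (Valkonen, 2020). Some properties of this kind are generic. Almost no direction is parallel to a segment in the boundary of a convex body (Ewald {\it et al.}, 1970), and almost every linear perturbation of a convex function has nondegenerate minimisers (Drusvyatskiy and Lewis, 2011). We need a quantitative statement in which both $g$ and $\xt$ are held fixed, since sparse, low rank or boundary values of $\xt$ form null sets.

\subsection{Main results of the paper}

{\bf Summary.} We replace \eqref{eq:old} by a two-sided estimate with the exact constant. We then remove the assumptions of smoothness, nondegeneracy and interior position, and find the optimal rate that holds for every log-concave prior, every true value and almost every matrix $A$.

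{\bf Exact rate.} For any log-concave posterior, the Ky Fan distance is asymptotically equal to the radius of a set of approximate minimisers of the penalised likelihood (Theorem~\ref{th:exact} and Corollary~\ref{cor:exact}). No condition on the tails is needed.

{\bf Regular models.} The quantity $4\,{\rm tr}(H_\nu^{-1})$ in \eqref{eq:old} can be replaced by $\|H_\nu^{-1}\|$, and a lower bound holds as well (Theorem~\ref{th:regular}). In an ill-posed problem the best attainable distance is $(C^\star+o(1))(\tau L)^{1/3}$ with an explicit $C^\star$ (Corollary~\ref{cor:constant}).

{\bf Main result.} Let $g$ be any closed convex function and $\xt$ any point of its domain. For almost every $A$ for which \eqref{eq:xstar} defines $\xs$, and for Gaussian or Poisson noise among others, a suitable $\gamma$ gives the rate
\begin{equation}\label{eq:rate}
\varrho_\tau=\tau^{1/3}L^{1/2}(\log\log L)^{1/6}
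\end{equation}
(Theorem~\ref{th:main}). One might expect $(\tau L)^{1/3}$ to hold in this generality. It does not: the rate \eqref{eq:rate} is optimal, including the iterated logarithm (Theorem~\ref{th:sharp}).

{\bf Removing the extra factor.} The rate $(\tau L)^{1/3}$ does hold for almost every $A$ if $g$ is semi-algebraic, and for almost every pair $(A,\xt)$ whatever $g$ is. For a smooth nondegenerate penalty plus a polyhedral one, it holds with no exceptional set (Theorem~\ref{th:nolog}).

Sections~\ref{sec:model} and \ref{sec:metrics} set out the model and the metrics. Section~\ref{sec:rates} gives the exact rates, Section~\ref{sec:general} treats arbitrary log-concave priors, and Section~\ref{sec:nolog} treats the cases with no extra factor. A discussion follows in Section~\ref{sec:discussion}, and the appendix contains the proofs.

\section{Model formulation}\label{sec:model}

We use the framework of Bochkina (2013). The observation $Y\in\R^n$ has density
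$$p(y\mid x)=C_{y,\tau}\exp\{-\tilde f_y(Ax)/\tau\},$$
where any link function is absorbed in $\tilde f_y$. The data are generated with $x=\xt$, and $Y\to\ye$ in probability as $\tau\to0$. Put $\eta^\star=A\xt$.

The prior density is proportional to $\exp\{-g(x)/\gamma^2\}$ and may be improper. Constraints are imposed by allowing $g=+\infty$. The parameter set $\X=\{g<\infty\}$ contains $\xt$ and has nonempty interior. With $\nu=\tau/\gamma^2$, the posterior distribution is
$$\mu_y(dx)\propto e^{-h_y(x)/\tau}dx,\qquad h_y(x)=\tilde f_y(Ax)+\nu g(x).$$
We assume throughout that it is proper and that \eqref{eq:xstar} has a unique solution.

Norms are Euclidean or spectral, and $B(x,r)$ is a closed ball. Except in Theorem~\ref{th:exact} and Corollary~\ref{cor:exact}, the model is fixed and only $\tau$ and $\gamma$ vary. The letters $c$ and $C$ denote positive constants that may depend on the model and may change from line to line.

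\section{Distances between random measures}\label{sec:metrics}

The Prokhorov distance from a probability measure to a point mass is
$$\rP(\mu,\delta_{\xs})=\min\{\varepsilon\ge0:\ \mu(\|x-\xs\|>\varepsilon)\le\varepsilon\}.$$
The Ky Fan distance between random elements of a space with metric $d$ is
$$\rK(\xi_1,\xi_2)=\min\{\varepsilon\ge0:\ \PP(d(\xi_1,\xi_2)>\varepsilon)\le\varepsilon\}.$$
Our object of study is $\rpost=\rK(\mu_Y,\delta_{\xs})$, with $d=\rP$.

Write $\rho_Y=\rK(Y,\ye)$. For Gaussian and rescaled Poisson data, Chernoff's bound gives $\rho_Y=O(\sqrt{\tau L})$. The set
$$\Yloc=\{y:\ p(y\mid\xt)>0,\ \|y-\ye\|\le\rho_Y\}$$
has probability at least $1-\rho_Y$. Hence, for $\rho_Y<1/2$, the definitions give
\begin{equation}\label{eq:lift}
\min\Big\{\tfrac12,\inf_{y\in\Yloc}\rP(\mu_y,\delta_{\xs})\Big\}\le\rpost\le\max\Big\{\rho_Y,\sup_{y\in\Yloc}\rP(\mu_y,\delta_{\xs})\Big\}.
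\end{equation}
The upper bound is the lifting argument of Hofinger and Pikkarainen (2007).

\section{Exact rates of convergence in the Ky Fan metric}\label{sec:rates}

\subsection{Assumptions on the model}

{\bf Convexity (C).} There is a fixed $\delta\in(0,\infty]$ such that $h_y$ is convex and lower semicontinuous on $\B=B(\xs,\delta)$ for all $y\in\Yloc$.

Let $\mu_y^\B$ be $\mu_y$ conditioned on $\B$, and let $\Delta=\sup_{y\in\Yloc}\mu_y(\R^p\setminus\B)$. The Prokhorov distance is at most the total variation distance, so
\begin{equation}\label{eq:tail}
|\rP(\mu_y,\delta_{\xs})-\rP(\mu^\B_y,\delta_{\xs})|\le\Delta,\qquad y\in\Yloc.
\end{equation}
This $\Delta$ is the tail term $\Delta_0/(1+\Delta_0)$ of Bochkina (2013), for a ball that no longer has to shrink. For a log-concave posterior we take $\delta=\infty$, and then $\Delta=0$.

{\bf Regularity (R).}
\begin{enumerate}
\item The function $g$ is finite and $C^2$ near $\xs$, and $B=\nabla^2g(\xs)$ is positive definite on $\ker A$.
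\item For $(y,\eta)$ near $(\ye,\eta^\star)$, $\tilde f_y(\eta)$ is $C^2$ in $\eta$ and $\|\nabla\tilde f_y(\eta^\star)\|\le C\|y-\ye\|$. As $(y,\eta)\to(\ye,\eta^\star)$, $\nabla^2\tilde f_y(\eta)$ tends to a positive definite matrix $V$.
\end{enumerate}
These are the local conditions behind \eqref{eq:old}, with continuous in place of Lipschitz second derivatives. They imply (C) for small $\delta$, $\tau$ and $\nu$, and we impose them only in Section~\ref{sec:regular}.

\subsection{Reduction to approximate minimisers}

For $s\ge0$ define
$$r_y(s)=\sup\Big\{\|x-\xs\|:\ x\in\B,\ h_y(x)\le\min_\B h_y+s\Big\}.$$

\begin{theorem}\label{th:exact}
Let $h_y$ be convex and lower semicontinuous on $\B$. Let $0<\theta\le1/2$ and $0<\varepsilon\le(\theta^p/2)^{1/\theta}$. If one of the numbers
$$\rP(\mu_y^\B,\delta_{\xs}),\qquad r_y(\tau\log(1/\varepsilon))$$
is at most $\varepsilon$, then the other is at most $(1+8\theta)\varepsilon$.
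\end{theorem}

\begin{corollary}\label{cor:exact}
Suppose that $h_Y$ is almost surely convex and lower semicontinuous on $\B=\R^p$, and put
$$\varepsilon^\star=\inf\{\varepsilon\in(0,1]:\ \PP[r_Y(\tau\log(1/\varepsilon))>\varepsilon]\le\varepsilon\}.$$
Along any sequence of such models with $p=o(-\log\min\{\rpost,\varepsilon^\star\})$, we have $\rpost/\varepsilon^\star\to1$.
\end{corollary}

In fixed dimension, therefore, $\varepsilon^\star\to0$ is necessary and sufficient for convergence, and $\varepsilon^\star$ is the exact rate for every matrix and every distribution of the data.

\subsection{Regular models}\label{sec:regular}

Let $H_\nu=A^TVA+\nu B$ and $\lambda=\tau\|H_\nu^{-1}\|$. Let $c_1$ be the least constant with $\|H_\nu^{-1}A^T\nabla\tilde f_y(\eta^\star)\|\le c_1\|y-\ye\|$ on $\Yloc$; it stays bounded as $\tau,\nu\to0$. Define
$$R=\max_{\|v\|\le1}\left\|\nu H_\nu^{-1}\nabla g(\xs)+\sqrt{\tau\log(1/\lambda)}\,H_\nu^{-1/2}v\right\|.$$

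\begin{theorem}\label{th:regular}
Assume (C) and (R), and let $\tau,\nu,\lambda\to0$. Then
\begin{align*}
\rpost&\le\max\{\rho_Y,\ (1+o(1))(R+c_1\rho_Y)+\Delta\},\\
\rpost&\ge(1-o(1))R-(1+o(1))c_1\rho_Y-\Delta.
\end{align*}
\end{theorem}

With $c_2=\|H_\nu^{-1}\nabla g(\xs)\|$ as in \eqref{eq:old}, we have $R\le c_2\nu+\sqrt{\lambda\log(1/\lambda)}$. So both the trace and the factor 4 disappear.

Now let $\ker A\ne\{0\}$, and let the columns of $U$ be an orthonormal basis of it. With $\dagger$ denoting the pseudo-inverse, put
$$\Sigma=U(U^TBU)^{-1}U^T,\qquad\beta=(I-\Sigma B)(A^TVA)^\dagger\nabla g(\xs).$$

\begin{corollary}\label{cor:constant}
Assume (C), (R), $\ker A\ne\{0\}$ and $\nabla g(\xs)\neq0$. Let $\nu,\gamma\to0$, with $\rho_Y=O(\sqrt{\tau L})$ and $\Delta=o(R)$. Then
$$\rpost\sim\max_{\|v\|\le1}\left\|\nu\beta+\gamma\sqrt{\log(1/\gamma^2)}\,\Sigma^{1/2}v\right\|.$$
Consequently
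$$\liminf\frac{\rpost}{(\tau L)^{1/3}}\ge C^\star=\min_{a>0}\max_{\|v\|\le1}\Big\|a\beta+\sqrt{2/(3a)}\,\Sigma^{1/2}v\Big\|>0,$$
and the ratio tends to $C^\star$ when $\nu=a(\tau L)^{1/3}$ with a minimising $a$.
\end{corollary}

For $g(x)=\|x\|^2/2$ we obtain $C^\star=3^{1/6}\|(A^TVA)^\dagger\xs\|^{1/3}$. The conditions $\delta\gg\nu$ and $\delta\nu^2/\tau\to0$ imposed by Bochkina (2013) force $\nu=o(\tau^{1/3})$, so they exclude the optimal scaling. Theorem~\ref{th:regular} has no such restriction.

\section{Convergence for an arbitrary log-concave prior}\label{sec:general}

\subsection{Assumptions}

{\bf Log-concavity (L).} The function $g$ is convex and lower semicontinuous. For small $\tau$ and $y\in\Yloc$, the same is true of $x\mapsto\tilde f_y(Ax)$ on $\B$, and, for a fixed $\delta_1>0$,
\begin{equation}\label{eq:lik}
\tilde f_y(\eta)-\tilde f_y(\eta^\star)\ge c\|\eta-\eta^\star\|^2-C\rho_Y\|\eta-\eta^\star\|,\qquad\eta\in A\X\cap B(\eta^\star,\delta_1).
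\end{equation}

The conditions on the likelihood follow from part 2 of (R) when $\delta$ is small. For Gaussian noise they hold with $\delta=\infty$. They also hold with $\delta=\infty$ in the Poisson model $Y_i/\tau\sim{\rm Pois}([Ax]_i/\tau)$, where $\tilde f_y(\eta)=\sum_i(\eta_i-y_i\log\eta_i)$. Zero means are allowed: if $\eta^\star_i=0$, then $y_i=0$ on $\Yloc$, and the $i$th term is $\eta_i\ge\eta_i^2$ on $[0,1]$.

\subsection{Rate of convergence}

For small $t>0$ put
$$\ell(t)=\sqrt{\log(1/t)\,\log\log\log(1/t)}.$$
We consider bounds of the form
\begin{equation}\label{eq:bound}
\rpost\le C\left\{\psi(\rho_Y+\nu)+\gamma\sqrt{\log(1/\gamma)}\right\}+\Delta\qquad\text{for all small }\nu,\gamma,
\end{equation}
where $\psi(t)$ is either $t$ or $t\ell(t)$. For $\psi(t)=t$ this is the order of \eqref{eq:old} in an ill-posed problem.

\begin{theorem}\label{th:main}
For every convex lower semicontinuous $g$ and every $\xt\in\X$, there is a Lebesgue null set $\mathcal N\subset\R^{n\times p}$ such that the following holds for every model that satisfies (L) and has $A\notin\mathcal N$.
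\begin{enumerate}
\item[(a)] If $\inf g<g(\xs)<g(\xt)$, then \eqref{eq:bound} holds with $\psi(t)=t\ell(t)$.
\item[(b)] Otherwise there is a choice of $\gamma=\gamma(\tau)$ for which $\rpost\le C(\rho_Y+\sqrt{\tau L})+\Delta$ for small $\tau$.
\end{enumerate}
In particular, if $\delta=\infty$ and $\rho_Y=O(\sqrt{\tau L})$, then $\inf_\gamma\rpost=O(\varrho_\tau)$.
\end{theorem}

In case (a), the rate $\varrho_\tau$ of \eqref{eq:rate} is obtained with $\nu=(\tau/\log\log L)^{1/3}$. Case (b) includes $\xs=\xt$. Thus, for almost every $A$, a prior that recovers the true value from exact data can be scaled to recover it at the rate of a well-posed problem.

The proof of (a) establishes a deterministic property of problem \eqref{eq:xstar}. Let $\phi(\eta)=\inf\{g(x):Ax=\eta\}$.

\begin{definition}\label{def:stable}
Problem \eqref{eq:xstar} is $\psi$-stable if $A^Tw\in\partial g(\xs)$ for some $w$ and, for all small $t,\alpha>0$ and all $x\in\X$,
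$$\|Ax-\eta^\star\|\le t,\quad g(x)\le\phi(Ax)+\alpha\quad\Longrightarrow\quad\|x-\xs\|\le C\{\psi(t)+\sqrt\alpha\}.$$
\end{definition}

\begin{proposition}\label{prop:stable}
Under (L), $\psi$-stability implies \eqref{eq:bound}.
\end{proposition}

\subsection{Optimality}

\begin{theorem}\label{th:sharp}
Let $p=2$, $n=1$, $\xt=0$ and $Y\sim N(Ax,\tau)$. There is a convex function $g$, continuous on a closed disc and infinite outside it, such that for all $A$ in a set of positive Lebesgue measure, $\xs$ is unique and
$$\limsup_{\tau\to0}\ \varrho_\tau^{-1}\inf_{\gamma>0}\rpost>0.$$
\end{theorem}

The exceptional set in Theorem~\ref{th:main} is also necessary.

\begin{example}
Take $g(x)=x_1^2+|x_2|^q$ with $q>2$, $A=(1,0)$, $\xt=(1,1)$ and Gaussian noise. For $y\le1$ we have $r_y(s)\ge\max\{2\nu/(1+2\nu),(s/\nu)^{1/q}\}$. By Theorem~\ref{th:exact}, $\rpost\ge c\,\tau^{1/(q+1)}$ for small $\tau$ and every $\gamma$.
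\end{example}

\section{Convergence without the extra logarithmic factor}\label{sec:nolog}

\begin{theorem}\label{th:nolog}
Under (L), the bound \eqref{eq:bound} holds with $\psi(t)=t$ in each of the following situations.
\begin{enumerate}
\item[(i)] In case (a) of Theorem~\ref{th:main}, for every $\xt$ and almost every $A$, if $g$ is semi-algebraic.
\item[(ii)] In case (a) of Theorem~\ref{th:main}, for almost every pair $(A,\xt)$.
\item[(iii)] For every $A$ and $\xt$, if $g=g_0+g_1$, where $g_1$ is a polyhedral convex function (possibly taking the value $+\infty$), and $g_0$ is finite, convex and $C^2$ near $\xs$, with $\nabla^2g_0(\xs)$ positive definite on $\ker A$.
\end{enumerate}
If also $\delta=\infty$ and $\rho_Y=O(\sqrt{\tau L})$, then $\nu=(\tau L)^{1/3}$ gives $\rpost=O((\tau L)^{1/3})$.
\end{theorem}

Part (i) covers isotropic total variation, group sparsity and nuclear norm penalties, and semidefinite constraints. Part (iii) allows $\xs$ to lie on any face of a polyhedron, with no condition on the Lagrange multipliers.

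\begin{example}
In the emission tomography model of Green (1990), the data are Poisson, $A\ne0$ has nonnegative entries, and $\X=[0,\infty)^p$. The penalty $g_0$ is a sum of terms $\log\cosh((x_j-x_k)/\zeta)$ over the edges of a connected graph. Its Hessian vanishes only on constant vectors, and no nonzero constant vector lies in $\ker A$. So (iii) applies with $\Delta=0$, and the rate $(\tau L)^{1/3}$ holds for every such $A$ and every true image.
\end{example}

\section{Discussion}\label{sec:discussion}

For regular ill-posed models, the order $(\tau L)^{1/3}$ is exact. For almost every operator, the exponent $1/3$ is guaranteed by convexity of the penalty alone. The logarithmic loss in \eqref{eq:rate} has a geometric cause. When the constraint $Ax=A\xt$ is rotated about $\xt$, the solution $\xs$ can move like a Weierstrass function, whose difference quotients obey a law of the iterated logarithm.

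The results have some limitations. Apart from Theorem~\ref{th:exact} and Corollary~\ref{cor:exact}, they concern fixed dimensions, and the constants in Theorem~\ref{th:main} are not uniform in $A$. They therefore do not address the spectral approximations considered by Bochkina (2013). For posteriors that are only locally log-concave, $\Delta$ must still be bounded separately. Finally, the best $\gamma$ depends on which case of Theorem~\ref{th:main} holds, and we have not studied how to choose it from the data.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, J.~M. and Pitt, L.~D. (1989). Probabilistic behaviour of functions in the Zygmund spaces $\Lambda^*$ and $\lambda^*$. {\em Proc. London Math. Soc.}, {\bf 59}, 558--92.
\item Bochkina, N. (2013). Consistency of the posterior distribution in generalized linear inverse problems. {\em Inverse Problems}, {\bf 29}, 095010. We follow the version arXiv:1211.3382.
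\item Bochkina, N. and Green, P.~J. (2011). Consistency and efficiency of Bayesian estimators in generalised linear inverse problems. arXiv:1110.3015.
\item Bochkina, N. and Green, P.~J. (2014). The Bernstein--von Mises theorem and nonregular models. {\em Ann. Statist.}, {\bf 42}, 1850--78.
\item Bochkina, N. and Rodrigues, J. (2019). Bayesian inverse problems with heterogeneous variance. arXiv:1910.06914.
\item Burger, M. and Osher, S. (2004). Convergence rates of convex variational regularization. {\em Inverse Problems}, {\bf 20}, 1411--21.
\item Chandrasekaran, V., Recht, B., Parrilo, P.~A., and Willsky, A.~S. (2012). The convex geometry of linear inverse problems. {\em Found. Comput. Math.}, {\bf 12}, 805--49.
\item Drusvyatskiy, D. and Lewis, A.~S. (2011). Generic nondegeneracy in convex optimization. {\em Proc. Amer. Math. Soc.}, {\bf 139}, 2519--27.
\item Ewald, G., Larman, D.~G., and Rogers, C.~A. (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. {\em Mathematika}, {\bf 17}, 1--20.
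\item Green, P.~J. (1990). Bayesian reconstructions from emission tomography data using a modified EM algorithm. {\em IEEE Trans. Med. Imaging}, {\bf 9}, 84--93.
\item Hofinger, A. and Pikkarainen, H.~K. (2007). Convergence rate for the Bayesian approach to linear inverse problems. {\em Inverse Problems}, {\bf 23}, 2469--84.
\item Makarov, N.~G. (1985). On the distortion of boundary sets under conformal mappings. {\em Proc. London Math. Soc.}, {\bf 51}, 369--84.
\item Pereyra, M. (2017). Maximum-a-posteriori estimation with Bayesian confidence regions. {\em SIAM J. Imaging Sci.}, {\bf 10}, 285--302.
\item Robinson, S.~M. (1981). Some continuity properties of polyhedral multifunctions. {\em Math. Programming Study}, {\bf 14}, 206--14.
\item Rockafellar, R.~T. (1970). {\em Convex analysis}. Princeton University Press.
\item Valkonen, T. (2020). Regularisation, optimisation, subregularity. arXiv:2011.07575.
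\item Weiss, M. (1959). The law of the iterated logarithm for lacunary trigonometric series. {\em Trans. Amer. Math. Soc.}, {\bf 91}, 444--69.
\end{list}}

\appendix
\section{Appendix: proofs}

Standard facts about convex functions are taken from Rockafellar (1970). Two auxiliary lemmas are proved in Section~\ref{sec:aux}.

\subsection{Proofs of the results in Section~\ref{sec:rates}}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Set $h_y=\infty$ outside $\B$ and write $\mu=\mu_y^\B$. The level sets of $h_y$ are closed, convex and of finite volume, and the high ones have interior points. Hence they are compact, and $h_y$ has a minimiser $\hat x$. Put $h=(h_y-h_y(\hat x))/\tau\ge0$ and $u=\log(1/\varepsilon)$.

For $k\ge1$, the point $x'=\hat x+(x-\hat x)/k$ satisfies $h(x')\le h(x)/k$ and $x-\xs=k(x'-\xs)-(k-1)(\hat x-\xs)$. Therefore
\begin{equation}\label{eq:double}
r_y(ks)\le(2k-1)\,r_y(s).
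\end{equation}

Suppose that $r_y(\tau u)\le\varepsilon$. Since $h(\hat x+\theta(x-\hat x))\le\theta h(x)$, we have $\int e^{-\theta h}\le\theta^{-p}\int e^{-h}$. With $k=(1+\theta)/(1-\theta)$, Markov's inequality gives
$$\mu(h>ku)\le\theta^{-p}e^{-(1-\theta)ku}=\theta^{-p}\varepsilon^{1+\theta}\le\varepsilon.$$
(Tail bounds of this type are well known; see Pereyra, 2017, for their use in inverse problems.) By \eqref{eq:double}, $\rP(\mu,\delta_{\xs})\le(2k-1)\varepsilon\le(1+8\theta)\varepsilon$.

Conversely, suppose that $\mu(E)\ge1-\varepsilon$ for $E=B(\xs,\varepsilon)$, and let $h(x_1)\le u$. Then $h((1-\theta)x_1+\theta x)\le(1-\theta)u+h(x)$, so
$$\mu((1-\theta)x_1+\theta E)\ge\theta^p\varepsilon^{1-\theta}\mu(E)>\theta^p\varepsilon^{1-\theta}/2\ge\varepsilon.$$
The set $(1-\theta)x_1+\theta E$ must therefore meet $E$. This gives $(1-\theta)\|x_1-\xs\|\le(1+\theta)\varepsilon$, and hence $r_y(\tau u)\le(1+4\theta)\varepsilon$.
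\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Fix $\theta$. Eventually every $\varepsilon$ slightly larger than $\min\{\rpost,\varepsilon^\star\}$ is admissible in Theorem~\ref{th:exact}. With probability at least $1-\varepsilon$, both numbers in that theorem are then at most $(1+8\theta)\varepsilon$. As $r_Y$ is nondecreasing, $\max\{\rpost,\varepsilon^\star\}\le(1+8\theta)\varepsilon$. Finally let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
Write $H=H_\nu$. All estimates are uniform in $y\in\Yloc$. The matrix $B+KA^TA$ is positive definite for large $K$, so $H\succeq c(A^TA+\nu I)$ for small $\nu$, and $\nu H^{-1}$ is bounded. So is
\begin{equation}\label{eq:HA}
H^{-1}A^T=(I-\nu H^{-1}B)(A^TVA)^\dagger A^T.
\end{equation}
Hence $c_1$ is bounded. Also $R\to0$, because $\nabla g(\xs)$ lies in the range of $A^T$. The difference
$$E(x)=\nabla^2h_y(x)-H=A^T(\nabla^2\tilde f_y(Ax)-V)A+\nu(\nabla^2g(x)-B)$$
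satisfies $\|H^{-1}E(x)\|\to0$ and $\|H^{-1/2}E(x)H^{-1/2}\|\to0$ as $x\to\xs$ and $\tau\to0$. The second limit also shows that (R) implies (C).

Let $m_y=-H^{-1}\nabla h_y(\xs)$, so that $\|m_y+\nu H^{-1}\nabla g(\xs)\|\le c_1\rho_Y$. The map $x\mapsto x-H^{-1}\nabla h_y(x)$ sends $\xs$ to $\xs+m_y$ and has Lipschitz constant $o(1)$ on $B(\xs,2\|m_y\|)$. It thus has a fixed point $\hat x=\xs+m_y+o(\|m_y\|)$, which minimises $h_y$ on $\B$.

Put $s_0=\frac12\tau\log(1/\lambda)$. The ellipsoid $\mathcal E=\sqrt{2s_0}\,H^{-1/2}B(0,1)$ has largest semi-axis $\sqrt{\lambda\log(1/\lambda)}\to0$. By Taylor's formula and convexity, the set defining $r_y(s_0)$ lies between $\hat x+(1-o(1))\mathcal E$ and $\hat x+(1+o(1))\mathcal E$. Both this semi-axis and $\|\nu H^{-1}\nabla g(\xs)\|$ are at most $R$, so
$$|r_y(s_0)-R|\le c_1\rho_Y+o(R+c_1\rho_Y).$$
By \eqref{eq:lift} and \eqref{eq:tail}, it remains to show that $\rho=\rP(\mu_y^\B,\delta_{\xs})$ satisfies $\rho\sim r_y(s_0)$.

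For $\varepsilon=r_y(s_0)$ we eventually have $\varepsilon\ge\sqrt\lambda$, that is, $\tau\log(1/\varepsilon)\le s_0$. Theorem~\ref{th:exact} gives $\rho\le(1+o(1))r_y(s_0)$. Applied with $\varepsilon=\rho$, it gives $r_y(\tau\log(1/\rho))\le(1+o(1))\rho$. If $\rho\le\sqrt\lambda\log(1/\lambda)$, then $\tau\log(1/\rho)\ge(1-o(1))s_0$, and \eqref{eq:double} yields $r_y(s_0)\le(1+o(1))\rho$. Otherwise $\mathcal E$ has diameter $o(\rho)$, and $r_y(s_0)\le\|\hat x-\xs\|+o(\rho)\le(1+o(1))\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Block inversion along $(\ker A)^\perp\oplus\ker A$ gives $\nu H^{-1}\to\Sigma$. So $\lambda\sim\gamma^2\|\Sigma\|$ and, by \eqref{eq:HA}, $H^{-1}\nabla g(\xs)\to\beta$. Here $\beta\ne0$, since $A^TVA\beta=\nabla g(\xs)$. Thus $R$ is equivalent to the stated maximum. Moreover $\rho_Y=o(R)$, because
$$\frac{\tau L}{\gamma^2\log(1/\gamma^2)}=\nu+\frac{\nu\log(1/\nu)}{\log(1/\gamma^2)}\to0.$$
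The first claim now follows from Theorem~\ref{th:regular}. Along any sequence with $R=O((\tau L)^{1/3})$, both $\nu$ and $\gamma\sqrt{\log(1/\gamma^2)}$ are $O((\tau L)^{1/3})$. As $\nu\gamma^2=\tau$, this forces $\log(1/\gamma^2)\sim2L/3$ and keeps $a=\nu/(\tau L)^{1/3}$ in a compact subset of $(0,\infty)$. Substitution gives the remaining claims.
\end{proof}

\subsection{Proofs of the upper bounds in Section~\ref{sec:general}}

\begin{lemma}\label{lem:near}
Assume (L), and suppose that $g(z)\ge g(\xs)-k_0-k_1\|Az-\eta^\star\|$ for all $z$, where $k_0,k_1\ge0$. If $\tau$, $\nu k_1$ and $s+\nu k_0$ are small and $y\in\Yloc$, then every $x\in\B$ with $h_y(x)\le h_y(\xs)+s$ satisfies
$$\|Ax-\eta^\star\|\le C(\rho_Y+\nu k_1+\sqrt{s+\nu k_0}),\qquad g(x)-g(\xs)\le(s+C\rho_Y^2)/\nu.$$
\end{lemma}

\begin{proof}
If $t=\|Ax-\eta^\star\|\le\delta_1$, then \eqref{eq:lik} gives $ct^2-C\rho_Yt+\nu(g(x)-g(\xs))\le s$, and both bounds follow. The first bound is less than $\delta_1$. The points $x$ in question form a convex set containing $\xs$, so none of them has $t>\delta_1$.
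\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Put $\alpha=\gamma^2\log(1/\gamma)$ and $s=\nu\alpha=\tau\log(1/\gamma)$. Let $x$ belong to the set defining $r_y(s)$. Lemma~\ref{lem:near}, with $k_0=0$ and $k_1=\|w\|$, gives $\|Ax-\eta^\star\|\le t=C(\rho_Y+\nu+\alpha)$. Also $g(x)\le g(z)+\alpha$ for all $z\in\B$ with $Az=Ax$. By stability, all sufficiently good approximate minimisers of $g$ on $\{z:Az=Ax\}$ lie in $\B$. Hence $g(x)\le\phi(Ax)+\alpha$.

We apply stability to $x$. Since $\psi$ is increasing, $\psi(t)/t$ is nonincreasing and $\psi(\alpha)\le\sqrt\alpha$ for small arguments, we get
$$r_y(s)\le\varepsilon:=C\{\psi(\rho_Y+\nu)+\sqrt\alpha\}.$$
Taking $C\ge1$, we have $\varepsilon\ge\gamma$, so $\tau\log(1/\varepsilon)\le s$. Now use Theorem~\ref{th:exact}, \eqref{eq:tail} and \eqref{eq:lift}.
\end{proof}

In the rest of this subsection we translate so that $\xt=0$, and hence $\eta^\star=0$.

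\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Discard the null sets given by Lemma~\ref{lem:cone} for $\X$, for $M_1=\{g\le g(0)\}$ and, if it is nonempty, for $M_2=\arg\min g$. Put $s=\tau L$ and $t=\rho_Y+\sqrt s$. Since $t\ge\tau$, Theorem~\ref{th:exact}, \eqref{eq:tail} and \eqref{eq:lift} reduce the claim to finding $\nu$ with $r_y(s)\le Ct$ on $\Yloc$.

{\it Case 1: $0\notin\intr A\X$.} Then $\|x\|\le C\|Ax\|$ on $\X$, so $\xs=0$. As $g$ has an affine minorant, Lemma~\ref{lem:near} applies with some $k_0,k_1$. Take $\nu=\tau$.

{\it Case 2: $g(\xs)=\inf g$.} If $0\in\intr AM_2$, then $\ker A$ meets the relative interior of $M_2$. It meets $M_2$ only at $\xs$, so $A$ is injective on the affine hull of $M_2$. If $0\notin\intr AM_2$, then Lemma~\ref{lem:cone} applies and $\xs=0$. Either way, $\|x-\xs\|\le K\|Ax\|$ on $M_2$ for some $K>0$. By Lemma~\ref{lem:near} with $k_0=k_1=0$, the set defining $r_y(s)$ is contained in
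$$\{x:\ \|Ax\|\le Ct,\ g(x)\le\inf g+Ct^2/\nu\}.$$
As $\nu\to\infty$, these closed convex sets decrease to a subset of $B(\xs,KCt)$ containing $\xs$. By compactness they eventually miss the sphere of radius $2KCt$ about $\xs$, and so lie inside it. Take $\nu$ this large.

{\it Case 3: $0\in\intr A\X$ and $g(\xs)=g(0)>\inf g$.} Then $\xs=0$. Any $w\in\partial\phi(0)$, a nonempty set, satisfies $A^Tw\in\partial g(0)$, and so $w\ne0$. As $\ip{w}{Ax}\le0$ on $M_1$, we have $0\notin\intr AM_1$, and therefore $\|x\|\le C\|Ax\|$ on $M_1$. Fix $x_1$ with $a=g(0)-g(x_1)>0$. For $x\in\X$ and $\alpha=(g(x)-g(0))_+$, the point $(ax+\alpha x_1)/(a+\alpha)$ lies in $M_1$. Hence $\|x\|\le C(\|Ax\|+\alpha)$. Apply Lemma~\ref{lem:near} with $k_0=0$, $k_1=\|w\|$ and $\nu=t$.
\end{proof}

For part (a) we study how the solution depends on $A$. Let $\U$ be the set of matrices for which $0\in\intr A\X$ and the set $S(A)$ of minimisers of $g$ on $\ker A$ is nonempty and bounded. For $A\in\U$ let $m(A)$ be the minimum, and let
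$$W(A)=\{w:\ g(x)\ge m(A)+\ip{w}{Ax}\text{ for all }x\}=\partial\phi(0).$$
This set is nonempty, compact and convex. We call the elements of $S(A)\times W(A)$ {\it optimal pairs}. They are exactly the solutions of $Ax=0$, $A^Tw\in\partial g(x)$, which is a closed condition on $(A,x,w)$.

The set $\U$ is open, and optimal pairs are locally bounded on it. To see this, fix $A\in\U$. There is a polytope $\Pi\subset\X$ such that $A'\Pi\supset B(0,c)$ for all $A'$ near $A$; let $K=\max_\Pi g$. The sets $\{g\le K\}\cap\ker A'$ are nonempty, and they are uniformly bounded for $A'$ near $A$. Otherwise a limiting direction $d\in\ker A$ would satisfy $g(x+td)\le g(x)$ for all $x\in\X$ and $t>0$, and $S(A)$ would be unbounded. So $A'\in\U$, the values $m(A')$ are bounded below, and $c\|w\|\le K-m(A')$ for $w\in W(A')$.

It follows that, for $u\in\R^n$ and $v\in\R^p$, the set
$$\U_{u,v}=\{A\in\U:\ \ip vx>0\text{ and }\ip uw>0\text{ for all optimal pairs }(x,w)\}$$
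is open. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:line}
For almost every $A\in\U_{u,v}$ there is $k$ with the following property. If $0<|\sigma|<1/k$, $(x,w)$ is optimal for $A$, and $(x',w')$ is optimal for $A-\sigma uv^T$, then
\begin{equation}\label{eq:line}
|\ip u{w'}\ip vx-\ip uw\ip v{x'}|\le k|\sigma|,\qquad|\ip v{x'-x}|\le k|\sigma|\ell(|\sigma|).
\end{equation}
If $g$ is semi-algebraic, $\ell$ can be replaced by $1$.
\end{lemma}

\begin{proof}
For a given $k$, the set of $A$ for which \eqref{eq:line} fails is a projection of a relatively open subset of a closed set, so it is $\sigma$-compact. By Fubini's theorem it suffices to treat almost every point of a segment $A_t=A_0-tuv^T$, $t\in I$, contained in $\U_{u,v}$, where $I$ is a compact interval.

Choose optimal pairs $(x_t,w_t)$, and put $a_t=\ip v{x_t}$, $b_t=\ip u{w_t}$ and $m(t)=m(A_t)$. The numbers $a_t,b_t$ are bounded away from $0$ and $\infty$. Since $A_tx_{t'}=(t'-t)a_{t'}u$, the definition of $W$, used at $t$ and at $t'$, gives
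\begin{equation}\label{eq:sandwich}
(t'-t)\,b_ta_{t'}\le m(t')-m(t)\le(t'-t)\,b_{t'}a_t.
\end{equation}
Thus $m$ is Lipschitz, and the ratio $\kappa_t=b_t/a_t$ satisfies $\kappa_t\le\kappa_{t'}$ for $t<t'$, whichever optimal pairs are used.

At an interior continuity point of $\kappa$, the ratio is therefore the same for all optimal pairs. These pairs form a product set, so $a_t$ and $b_t$ are themselves uniquely determined. By closedness and local boundedness they are continuous at such a point, and \eqref{eq:sandwich} gives $m'(t)=a_tb_t=\kappa_ta_t^2$.

Now let $t$ be a point where the monotone function $\kappa$ is differentiable; almost every point is such. By monotonicity, $\kappa_{t+\sigma}=\kappa_t+O(\sigma)$ for all choices of optimal pairs. This is the first bound in \eqref{eq:line}. For $M(\sigma)=m(t+\sigma)-m(t)$ it also gives
\begin{equation}\label{eq:M}
M(\sigma)=\sigma b_ta_{t+\sigma}(1+O(\sigma)),\qquad M'(\sigma)=\kappa_ta_{t+\sigma}^2(1+O(\sigma)),
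\end{equation}
the first by \eqref{eq:sandwich} and the second for almost every $\sigma$. The unknown $a_{t+\sigma}$ cancels in $M'/M^2$, leaving $a_tb_tM'/M^2=\sigma^{-2}+O(1/\sigma)$. So, for small $\sigma>0$, the locally Lipschitz function
$$q(\sigma)=\frac{a_tb_t}{M(\sigma)}-\frac1\sigma$$
has $q'(\sigma)=O(1/\sigma)$. With $F(t)=1/a_t$, the first formula in \eqref{eq:M} reads
$$q(\sigma)=a_t\,\frac{F(t+\sigma)-F(t)}\sigma+O(1).$$
Hence, for small $r$ and $0<\sigma\le r$,
$$|a_t\{F(t+\sigma)-F(t)\}-\sigma q(r)|\le C_t\,\sigma\{1+\log(r/\sigma)\}\le C_t\,r.$$
Lemma~\ref{lem:lil} now shows that $a_{t+\sigma}-a_t=O(|\sigma|\ell(|\sigma|))$ for almost every $t$. By \eqref{eq:M}, a different choice of optimal pair changes $a_{t+\sigma}$ only by $O(\sigma)$. This proves the second bound in \eqref{eq:line}.

If $g$ is semi-algebraic, choose $x_t$ to maximise $\ip v\cdot$ on $S(A_t)$. Then $a_t$ is a semi-algebraic function of $t$, so it is differentiable outside a finite set, and Lemma~\ref{lem:lil} is not needed.
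\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
In addition to the null sets discarded in part (b), discard those of Lemma~\ref{lem:line} for all rational $u,v$. We prove $\psi$-stability with $\psi(t)=t\ell(t)$; Proposition~\ref{prop:stable} then applies.

We have $\xs\ne0$, so Case 1 above is excluded and $A\in\U$. Also $0\notin W(A)$, because $g(\xs)>\inf g$. The vectors $u$ that are positive on the compact convex set $W(A)$ thus form a nonempty open set, as do the vectors $v$ with $\ip v\xs>0$. So there are rational bases $u_1,\dots,u_n$ and $v_1,\dots,v_p$ with $A\in\U_{u_i,v_j}$ for all $i,j$.

Fix $w\in W(A)$ and define the nonnegative convex function
$$D(x)=g(x)-g(\xs)-\ip w{Ax}.$$
For small $\sigma\ne0$ let $(x^{ij}_\sigma,w^{ij}_\sigma)$ be optimal for $A-\sigma u_iv_j^T$. The numbers $a^{ij}_\sigma=\ip{v_j}{x^{ij}_\sigma}$ and $b^{ij}_\sigma=\ip{u_i}{w^{ij}_\sigma}$ are bounded away from $0$ and $\infty$. By \eqref{eq:sandwich} and \eqref{eq:line}, the difference $g(x^{ij}_\sigma)-g(\xs)$ is within $C\sigma^2$ of both $\sigma\ip{u_i}wa^{ij}_\sigma$ and $\sigma b^{ij}_\sigma\ip{v_j}\xs$. Using the first of these, we have
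\begin{equation}\label{eq:upper}
Ax^{ij}_\sigma=\sigma a^{ij}_\sigma u_i,\qquad D(x^{ij}_\sigma)\le C\sigma^2.
\end{equation}
Inserting the second in $g(x)\ge g(x^{ij}_\sigma)+\ip{w^{ij}_\sigma}{(A-\sigma u_iv_j^T)x}$, with $i=1$, gives
\begin{equation}\label{eq:lower}
D(x)\ge\ip{w^{1j}_\sigma-w}{Ax}-\sigma b^{1j}_\sigma\ip{v_j}{x-\xs}-C\sigma^2\qquad\text{for all }x.
\end{equation}

We use \eqref{eq:lower} twice. First take $x=x^{ij}_{\pm\sigma}$. By \eqref{eq:upper} and the second bound in \eqref{eq:line},
$$\pm\sigma a^{ij}_{\pm\sigma}\ip{w^{1j}_\sigma-w}{u_i}\le C|\sigma|\psi(|\sigma|).$$
This holds for both signs and all $i$, so $\|w^{1j}_\sigma-w\|\le C\psi(|\sigma|)$. Next take an arbitrary $x$, and use both signs of $\sigma$ and all $j$. For all small $\sigma>0$ we obtain
\begin{equation}\label{eq:growth}
\|x-\xs\|\le C\{D(x)/\sigma+\sigma+\ell(\sigma)\|Ax\|\}.
\end{equation}

By \eqref{eq:upper}, the convex hull of the $2n$ points $Ax^{i1}_{\pm\sigma}$ contains $B(0,c\sigma)$. Convexity of $D$ then gives $\phi(\eta)-g(\xs)-\ip w\eta\le C\|\eta\|^2$ for small $\eta$. Hence $\|Ax\|\le t$ and $g(x)\le\phi(Ax)+\alpha$ imply $D(x)\le Ct^2+\alpha$. Take $\sigma=t+\sqrt\alpha$ in \eqref{eq:growth}. Since $\ell(\sigma)\le\ell(t)$, we get $\|x-\xs\|\le C\{t\ell(t)+\sqrt\alpha\}$, as required.
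\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

{\bf Construction.} Put
$$Z(t)=2+\sum_{k\ge1}2^{-k}\sin(2^kt)\in[1,3],\qquad a(t)=\sqrt{Z(t)},\qquad T_j(t)=\sum_{k=1}^j\cos(2^kt).$$
For $0<|\sigma|\le1$ let $j=\lfloor\log_2(1/|\sigma|)\rfloor$. Taylor's formula for the terms $k\le j$, and the trivial bound for the others, give
\begin{equation}\label{eq:weier}
Z(t+\sigma')-Z(t)=\sigma'T_j(t)+O(|\sigma|),\qquad|\sigma'|\le|\sigma|,
\end{equation}
uniformly in $t$. It follows that $\int_t^{t+\sigma}Z=\frac\sigma2\{Z(t)+Z(t+\sigma)\}+O(\sigma^2)$ and that $\{a(t+\sigma)-a(t)\}^2=O(|\sigma|)$. So, for an absolute constant $C_0\ge1$,
$$\Big|\int_t^{t+\sigma}Z(u)\,du-\sigma a(t)a(t+\sigma)\Big|\le C_0\sigma^2.$$
Let $I=[t_1,2t_1]$ with $t_1=1/(8C_0)$. Put $b(t)=ta(t)$ and $m(t)=\int_0^tuZ(u)\,du$. For $t,t'\in I$,
\begin{align*}
\Gamma(t,t')&:=m(t')-m(t)-(t'-t)b(t)a(t')\\
&=\int_t^{t'}(u-t)Z(u)\,du+t\Big\{\int_t^{t'}Z(u)\,du-(t'-t)a(t)a(t')\Big\}
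\end{align*}
lies between $(t'-t)^2/4$ and $2(t'-t)^2$. On $\X=B(0,3)$ define
$$g(x)=\max_{t\in I}\{m(t)+b(t)(x_2-tx_1)\}.$$
The points $x(t)=a(t)(1,t)$ are interior to $\X$. The affine function with index $t$ takes the value $m(t')-\Gamma(t,t')$ at $x(t')$, so $g(x(t'))=m(t')$.

For almost every $t$ we have $\limsup_JT_J(t)/\sqrt{J\log\log J}=1$ (Weiss, 1959). Fix such a $t$ in the interior of $I$, and take $A=(-t,1)$. It is enough to treat these matrices, because multiplying $A$ by a positive constant only rescales $\tau$, and the multiples fill a set of positive measure.

The function $D(x)=g(x)-m(t)-b(t)Ax$ is convex and nonnegative. Along $\ker A$,
\begin{equation}\label{eq:fibre}
D(x(t)+d\,(1,t))=\max_{t'\in I}\{d\,b(t')(t-t')-\Gamma(t',t)\}\asymp d^2
\end{equation}
for small $d$. By convexity and compactness this holds on all of $\X\cap\ker A$. In particular $\xs=x(t)$. For small $\eta$, choose $t'$ with $(t'-t)a(t')=\eta$ and put $z(\eta)=x(t')$. Then
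\begin{equation}\label{eq:z}
Az(\eta)=\eta,\qquad|t'-t|\asymp|\eta|,\qquad D(z(\eta))=\Gamma(t,t')\le2\eta^2.
\end{equation}

{\bf Lower bound.} Let $\tau=2^{-3J}$, where $J\to\infty$ through values with $T_J(t)\ge\frac12\sqrt{J\log\log J}$. Then $T_J(t)\ge c\,\ell(\tau)$. Fix $c_0>0$, and suppose that $\rpost\le\varepsilon=c_0\varrho_\tau$ for some $\nu>0$. Below, $J$ is large depending on $c_0$, but the constants do not depend on $c_0$ or $\nu$.

Since $\PP(-\sqrt\tau\le Y\le0)>1/3$, some $y\in[-\sqrt\tau,0]$ has $\rP(\mu_y,\delta_{\xs})\le\varepsilon$. Theorem~\ref{th:exact} with $\theta=1/8$ gives $r_y(s)\le2\varepsilon$ for $s=\tau L/4$. Up to an additive constant,
$$h_y(x)=\tfrac12(Ax-\eta_0)^2+\nu D(x)\ge0,\qquad\eta_0=y-\nu b(t).$$
Let $\hat x$ be a minimiser, so that $\|\hat x-\xs\|\le2\varepsilon$.

{\it Step 1: $\nu$ is not large.} Optimality of $\hat x$ in the direction of $x(t_1)$ gives
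$$\nu\{g(\hat x)-m(t_1)\}\le(A\hat x-y)\,A(x(t_1)-\hat x)\le C\varepsilon.$$
As $g(\hat x)\to m(t)>m(t_1)$, we get $\nu\le C\varepsilon$, and so $|\eta_0|\le C\varepsilon$.

{\it Step 2: $\nu$ is not small.} The two points $\frac12\{z(2\eta_0)+\xs\pm5\varepsilon(1,t)\}$ satisfy $Ax=\eta_0$. By \eqref{eq:fibre} and \eqref{eq:z} they have $D\le C\varepsilon^2$. They are at least $5\varepsilon$ apart, so one of them lies outside the set defining $r_y(s)$. Hence $s\le C\nu\varepsilon^2$, that is,
\begin{equation}\label{eq:nulow}
\nu\ge c\,\tau L/\varepsilon^2.
\end{equation}
Together with Step 1, this shows that $\log_2(1/\nu)=J+O(\log J)$ and $|\eta_0|\asymp\nu$.

{\it Step 3: the bias.} Let $\hat\eta=A\hat x$. From $h_y(\hat x)\le h_y(z(\eta_0))\le2\nu\eta_0^2$ we get $|\hat\eta|\asymp\nu$ and $D(\hat x)\le C\nu^2$. The points $\frac12\{\hat x+z(-\hat\eta)\}$ and $\frac12\{z(\hat\eta)+z(-\hat\eta)\}$ lie in $\ker A$ and have $D\le C\nu^2$. By \eqref{eq:fibre} both are within $C\nu$ of $\xs$, so $\|\hat x-z(\hat\eta)\|\le C\nu$. Write $z(\hat\eta)=x(t')$ and $j=\lfloor\log_2(1/|t'-t|)\rfloor$. Then \eqref{eq:weier} gives
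$$2\varepsilon\ge|a(t')-a(t)|-C\nu\ge c\nu|T_j(t)|-C\nu.$$
Since $|T_j-T_J|\le|j-J|=O(\log J)$, it follows that $\varepsilon\ge c\nu\ell(\tau)$.

Combining this with \eqref{eq:nulow} gives $\varepsilon^3\ge c\,\tau L\,\ell(\tau)=c\varrho_\tau^3$. This is impossible if $c_0$ is small enough. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:nolog}}

By Proposition~\ref{prop:stable} it suffices to prove stability with $\psi(t)=t$. For (i), repeat the proof of Theorem~\ref{th:main}(a) with $\ell$ replaced by 1, as Lemma~\ref{lem:line} permits.

{\bf A step common to (ii) and (iii).} In (ii) we may assume that $\xt\in\intr\X$ and that $A$ has full rank. As $\xs\neq\xt$, the matrix $A$ is then surjective and $\eta^\star\in\intr A\X$. In both parts the subdifferential sum rule (Rockafellar, 1970, Theorem~23.8) applies to $g$ and the constraint $Az=\eta$, for $\eta\in A\X$ near $\eta^\star$. In particular, a multiplier $w$ with $A^Tw\in\partial g(\xs)$ exists.

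Let $x,t,\alpha$ be as in Definition~\ref{def:stable}, and let $x'$ minimise $g(z)+\frac12\|z-x\|^2$ subject to $Az=Ax$. Then, for some $w'$,
\begin{equation}\label{eq:prox}
\|x'-x\|\le\sqrt{2\alpha},\qquad\xi':=A^Tw'+x-x'\in\partial g(x').
\end{equation}
As $t,\alpha\to0$ we have $\limsup g(x')\le g(\xs)$. In (ii) this follows from continuity of $\phi$ at $\eta^\star$. In (iii), Hoffman's error bound for linear inequalities gives $z\in\X$ with $Az=Ax$ and $\|z-\xs\|\le Ct$, and $g$ is continuous on $\X$. It follows that $x'\to\xs$: otherwise points of the segments $[\xs,x']$ at a fixed distance from $\xs$ would accumulate at a second solution of \eqref{eq:xstar}. It remains to show that $\|x'-\xs\|\le C(t+\sqrt\alpha)$.

{\bf Part (ii).} We use Minty's parametrisation of $\partial g$, in the spirit of Drusvyatskiy and Lewis (2011). The proximal map $P$ of $g$ is 1-Lipschitz, and $\xi\in\partial g(x)$ if and only if $x=P(x+\xi)$. Let $A_{-i}$ denote the rows of $A$ other than the $i$th. On the set where $w_i\ne0$, define
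$$\Psi_i(z,w,A_{-i})=(A,AP(z)),$$
where the $i$th row of $A$ is determined by $A^Tw=z-P(z)$. This map is locally Lipschitz, and its domain and target both have dimension $np+n$. By Rademacher's theorem and the area formula, for almost every $(A,\eta)$ each $\Psi_i$ has an invertible derivative at every preimage of $(A,\eta)$. Since $A$ is surjective, $(A,A\xt)$ is such a point for almost every pair $(A,\xt)$.

As $g(\xs)>\inf g$, some $w_i$ is nonzero. With $z=\xs+A^Tw$ we have $\Psi_i(z,w,A_{-i})=(A,\eta^\star)$. Consider any $(x',\xi',w')$ near $(\xs,A^Tw,w)$ with $\xi'\in\partial g(x')$. Then $\Psi_i(x'+\xi',w',A_{-i})=(A',A'x')$, where $\|A'-A\|=\|\xi'-A^Tw'\|/|w_i'|$. Invertibility of the derivative gives
\begin{equation}\label{eq:sard}
\|x'-\xs\|+\|w'-w\|\le C(\|\xi'-A^Tw'\|+\|Ax'-\eta^\star\|).
\end{equation}
In particular $w$ is isolated in the convex set of multipliers, so it is unique.

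The vectors $w'$ in \eqref{eq:prox} are bounded, by the subgradient inequality on a ball about $\xt$ on which $g$ is bounded. Their limit points are multipliers, so $w'\to w$. Thus \eqref{eq:sard} applies to \eqref{eq:prox} and gives the required bound.

{\bf Part (iii).} Let $B=\nabla^2g_0(\xs)$, and let $F(\eta,\zeta)$ be the set of $z$ with
$$Az=\eta,\qquad\zeta\in\nabla g_0(\xs)+B(z-\xs)+\partial g_1(z)+{\rm range}(A^T).$$
Monotonicity of $\partial g_1$ and positivity of $B$ on $\ker A$ give $F(\eta^\star,0)=\{\xs\}$. The graph of $F$ is a finite union of polyhedra, and such a map is locally upper Lipschitz (Robinson, 1981). That is, for $(\eta,\zeta)$ near $(\eta^\star,0)$, every point of $F(\eta,\zeta)$ is within $C(\|\eta-\eta^\star\|+\|\zeta\|)$ of $F(\eta^\star,0)$. By \eqref{eq:prox} and Taylor's formula, $x'\in F(Ax,\zeta)$ with $\|\zeta\|\le\sqrt{2\alpha}+o(\|x'-\xs\|)$. Absorbing the last term gives the required bound. \hfill$\Box$

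\subsection{Auxiliary results}\label{sec:aux}

The first lemma is a form of the known fact that a random subspace touches a convex cone with probability zero.

\begin{lemma}\label{lem:cone}
Let $M\subset\R^p$ be nonempty and convex. For almost every $A$ with $0\notin\intr AM$, there is $C$ such that $\|x\|\le C\|Ax\|$ on $M$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closed cone generated by $M$. If $0\notin\intr AM$, some $w\ne0$ has $\ip w{Ax}\ge0$ on $\mathcal K$. If the conclusion fails, some nonzero $d\in\mathcal K$ has $Ad=0$. After rescaling, $\ip uw=\ip vd=1$ for some signed coordinate vectors $u,v$.

For fixed $u,v$, the matrices that admit such a pair $(w,d)$ form a $\sigma$-compact set. Suppose that $A$ and $A+tuv^T$, with $t>0$, both belong to it, with pairs $(w,d)$ and $(w',d')$. Then $0\le\ip w{Ad'}=-t$, which is impossible. So the set meets each line parallel to $uv^T$ at most once, and it is null by Fubini's theorem.
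\end{proof}

The second lemma is a pointwise form of the law of the iterated logarithm for the Zygmund class. The result and its martingale proof go back to the work of Makarov (1985) and Anderson and Pitt (1989).

\begin{lemma}\label{lem:lil}
Let $F$ be a real function on an interval. Suppose that for almost every $t$ there is $C_t$ such that, for all small $r$, $F$ is within $C_tr$ of an affine function on $[t,t+r]$. Then $F(t+\sigma)-F(t)=O(|\sigma|\ell(|\sigma|))$ as $\sigma\to0$, for almost every $t$.
\end{lemma}

\begin{proof}
Let $E_k$ be the set of $t$ at which the hypothesis holds with $C_t=k$ for all $r<1/k$. Almost every $t$ is a point of outer density of some $E_k$. For small $r$, the interval $[t-2r,t-r]$ then meets $E_k$, so $F$ is within $3kr$ of an affine function on $[t-r,t+r]$.

We may work on a dyadic interval, rescaled to $[0,1)$. Let $X_j(t)$ be the slope of the chord of $F$ over the dyadic interval of length $2^{-j}$ containing $t$. Then $(X_j)$ is a martingale under Lebesgue measure. Taking $r=2^{-j}$ above shows that, for almost every $t$, the slopes
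$$X_j(t),\qquad X_{j+1}(t),\qquad\frac{F(t+\sigma)-F(t)}\sigma\quad(2^{-j-1}\le|\sigma|\le2^{-j})$$
differ by $O(1)$ as $j\to\infty$. It thus suffices to prove that $X_j=O(\sqrt{j\log\log j})$ almost everywhere.

Let $d_j=X_{j+1}-X_j$. Since $|d_j|$ is constant on dyadic intervals of length $2^{-j}$, the sums $X^{(k)}_j=\sum_{i<j}d_i\mathbf 1\{|d_i|\le k\}$ form a martingale with increments bounded by $k$. The maximal Azuma--Hoeffding inequality gives
$$\PP\Big(\max_{j\le2^i}|X^{(k)}_j|>2k\sqrt{2^i\log i}\Big)\le2i^{-2}.$$
By the Borel--Cantelli lemma, $X^{(k)}_j=O(\sqrt{j\log\log j})$ almost everywhere. Finally, $\sup_j|d_j|<\infty$ at almost every point, and there $X_j-X_0=X^{(k)}_j$ for some $k$ and all $j$.
\end{proof}

\end{document}
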